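\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newcommand{\tw}{\operatorname{tw}}

\title{Arithmetic progressions of cycle lengths in expanding graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-vertex graph is an $\alpha$-expander if each set $U$ of at most $n/2$ vertices has at least $\alpha|U|$ neighbors outside $U$. Friedman and Krivelevich proved that the cycle lengths of a large $\alpha$-expander approximate, to within $O(1/\alpha)$, every integer between $O(\log n/\alpha)$ and $2^{-O(\log(1/\alpha)/\alpha)}n$. They conjectured that the last coefficient can be made polynomial in $\alpha$. We prove that for every large $\alpha$-expander there is a positive integer $d\le 2+2/\alpha$ such that \emph{every} multiple of $d$ between $O(\log n/\alpha)$ and $\Omega(\alpha dn)$ is a cycle length. The bounds on the first term, the difference and the number of terms of this progression all have the optimal order. We also prove that the number of cycle lengths of any graph with a cycle is at least linear in its treewidth. This confirms a second conjecture of Friedman and Krivelevich, that $\alpha$-expanders have $\Omega(\alpha n)$ cycle lengths, with no assumption relating $n$ to $\alpha$.
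\end{abstract}

\section{Introduction}

In an expanding graph no set of vertices can be cut off by a boundary much smaller than the set itself. The surveys \cite{HLW,K} describe the many uses of this property. We work with the following weak form of it, in which $N_G(U)$ is the set of vertices outside $U$ with a neighbor in $U$.

\begin{defn*}
Let $0<\alpha\le1$. A graph $G$ on $n$ vertices is an \emph{$\alpha$-expander} if $|N_G(U)|\ge\alpha|U|$ whenever $|U|\le n/2$.
\end{defn*}

Let $L(G)$ be the set of cycle lengths of $G$. Two examples, both discussed in \cite{FK}, limit what can be true of this set.
\begin{itemize}
\item The complete bipartite graph with a side of size $\lceil\alpha n/2\rceil$ is an $\alpha$-expander all of whose cycles have length $O(\alpha n)$.
\item Take a bounded degree expander of logarithmic girth \cite{LPS}, and replace its edges by paths of a common length $m=\Theta(1/\alpha)$. The result is an $\alpha$-expander of girth $\Omega(\log n/\alpha)$ in which $m$ divides every cycle length.
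\end{itemize}

The main theorem of Friedman and Krivelevich \cite{FK} states that a large $\alpha$-expander has a cycle of length in $[\ell,\ell+O(1/\alpha)]$ for each $\ell$ between $O(\log n/\alpha)$ and $2^{-O(\log(1/\alpha)/\alpha)}n$. They also showed that $|L(G)|=\Omega(\alpha^3n/\log(1/\alpha))$. They conjectured that the exponential dependence in the first result can be made polynomial, and that the second can be improved to $\Omega(\alpha n)$. We know of no later improvement of either bound.

There has been progress on arithmetic questions. Alon and Krivelevich \cite{AK} found cycles of length divisible by any given integer. Martinsson and Steiner \cite{MS} proved that a large $\alpha$-expander has cycles of all lengths modulo $k$ if $\alpha>1/(p-1)$, where $p$ is the least prime factor of $k$. For graphs of large average degree, an assumption not available here, Liu and Montgomery \cite{LM} used expansion to find long intervals of even cycle lengths.

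\subsection*{Our results}

Our main result replaces approximate lengths by exact ones, throughout a range of the optimal order.

\begin{thm}
For every $0<\alpha\le1$ there are constants $a_1=O(1/\alpha)$ and $a_2=\Omega(\alpha)$ such that the following holds for large enough $n$. For every $\alpha$-expander $G$ on $n$ vertices there are positive integers $g\le1+1/\alpha$ and $d\in\{g,2g\}$ such that $G$ has a cycle of length $\ell$ for every multiple $\ell$ of $d$ in $[a_1\log n,\,a_2dn]$. Moreover, these cycles lie in an induced subgraph on $(1-o(1))n$ vertices which has no other cycle lengths in this interval.
\end{thm}

The proof gives $a_2=\alpha/10^4$. By the two examples, none of the bounds on $a_1$, $a_2$ and $d$ can be improved by more than a constant factor. In particular, the first conjecture holds with a linear dependence:

\begin{cor*}
For large enough $n$ and every integer $\ell\in[a_1\log n,\,\alpha n/10^4]$, every $\alpha$-expander on $n$ vertices has a cycle of length between $\ell$ and $\ell+1+2/\alpha$.
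\end{cor*}

Theorem 1 also contains the theorem of Martinsson and Steiner. Indeed, if $1\ge\alpha>1/(p-1)$ then $p$ is odd and $g<p$, so $d$ is coprime to $k$.

For $n$ large in terms of $\alpha$, the second conjecture follows from Theorem 1 as well. Our next result removes this restriction, and does not need expansion at all. Write $\tw(G)$ for the treewidth of $G$.

\begin{thm}
Every graph $G$ containing a cycle satisfies $|L(G)|=\Omega(\tw(G))$. If $G$ is also an $\alpha$-expander on $n$ vertices, then $|L(G)|=\Omega(\alpha n)$, for all $\alpha$ and $n$.
\end{thm}

Complete bipartite graphs show that both bounds are tight. The bound $\Omega(\sqrt{\tw(G)})$ follows from the work of Gollin et al.\ \cite{G+} on subdivided prisms.

We prove Theorem 1 in Section 2, from first principles. Theorem 2 is proved in Section 3, using known results on grid minors.

\subsection*{Notation and terminology}

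The length of a path is its number of edges, and disjoint means vertex-disjoint. We often identify a subgraph with its vertex set. A \emph{BFS tree of size $m$} is obtained by stopping a breadth-first search once it has found $m$ vertices. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute unless a subscript says otherwise. In Section 2, from Lemma 2.4 on, $n$ is large in terms of $\alpha$. Logarithms are binary, and inessential rounding is omitted.

For a finite set $\Lambda\subseteq\mathbb Z$ put
\[
f_\Lambda(u)=|\Lambda\setminus(\Lambda+u)|=\tfrac12|\Lambda\,\triangle\,(\Lambda+u)|.
\]
Then $f_\Lambda(-u)=f_\Lambda(u)$ and $f_\Lambda(u+v)\le f_\Lambda(u)+f_\Lambda(v)$.

\section{Cycle lengths contain a long progression}

The number $g$ in Theorem 1 comes from the distances between nearby points at which a path can branch. After deleting $o(n)$ vertices, each such distance occurs either in many disjoint places or not at all, and $g$ is the greatest common divisor of those that occur. Their abundance lets us adjust the length of a cycle in steps of $2g$. The absence of other distances forces $g$ to divide the length of every long cycle. It also implies that a path of length $p$ is cut off from most of the graph by about $3p/g$ vertices, which lets us lengthen it until $p$ is of order $\alpha gn$.

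\subsection{Auxiliary results}

The first two lemmas are variants of standard facts; compare \cite{FK,K}.

\begin{lem}\label{basic}
Let $G$ be an $\alpha$-expander on $n$ vertices.
\begin{enumerate}
\item If $|S|\le\alpha n/10$, then some component of $G-S$ contains all but at most $(1+1/\alpha)|S|$ vertices of $G$.
\item If $A\neq\emptyset$ is disjoint from $W$ and $|A|\ge2|W|/\alpha$, then more than $n/2$ vertices are within distance $O(\log(2n/|A|)/\alpha)$ of $A$ in $G-W$. Hence two such sets of size at least $x$ are joined in $G-W$ by a path of length $O(\log(2n/x)/\alpha)$, and $G$ has diameter $O(\log n/\alpha)$.
\item Any two sets of size at least $x$ are joined by at least $\alpha x/2$ disjoint paths.
\end{enumerate}
\end{lem}

\begin{proof}
A union of components of $G-S$ with at most $n/2$ vertices has at most $|S|/\alpha$ vertices. In (1), if no component had more than $n/2$ vertices, then each would have at most $n/10$, and some union of them would have size in $(n/10,n/5]$. This is impossible, and (1) follows. In (2), each ball around $A$ in $G-W$ of size at most $n/2$ grows by a factor of at least $1+\alpha/2$ in the next step. In (3), if $S$ separates the two sets then $x-|S|\le|S|/\alpha$, so Menger's theorem applies.
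\end{proof}

\begin{lem}\label{clean}
Let $G$ be an $\alpha$-expander on $n$ vertices, let $W\subseteq V(G)$ and let $0<\beta<\alpha$. Suppose that either $|W|\le(\alpha-\beta)^2n/10$, or $\beta=\alpha/4$ and $|W|\le\alpha n/100$. Then $G-W$ has an induced subgraph $H$ which is a $\beta$-expander, misses at most $2|W|/(\alpha-\beta)$ vertices of $G$, and contains at least $\alpha|W|$ neighbors of $W$.
\end{lem}

\begin{proof}
Let $D$ be a largest set disjoint from $W$ with $|D|\le n/2$ and $|N(D)\setminus W|\le\beta|D|$. Put $H=G-W-D$. Expansion gives $|D|\le|W|/(\alpha-\beta)$, so $|W\cup D|\le2|W|/(\alpha-\beta)\le n/5$. The set $W\cup D$ has at least $\alpha|W|+\alpha|D|$ neighbors, all in $H$. At most $\beta|D|$ of them are adjacent to $D$, so at least $\alpha|W|$ are adjacent to $W$.

Suppose that $A\subseteq V(H)$ has $|A|\le|H|/2$ and $|N_H(A)|<\beta|A|$. By the maximality of $D$ we have $|D\cup A|>n/2$. Under the first assumption $|A|>n/5$, so $|N_H(A)|\ge\alpha|A|-(\alpha-\beta)n/5\ge\beta|A|$, a contradiction. Under the second, $|D\cup A|\le0.52n$, so $|N(D\cup A)|\le0.14\alpha n$. The vertices outside $D\cup A\cup N(D\cup A)$ then form a set of size between $0.34n$ and $n/2$ with at most $0.14\alpha n$ neighbors, again a contradiction.
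\end{proof}

To \emph{discard} $W$ means to pass to the subgraph given by Lemma \ref{clean} with $\beta=\alpha/4$. We only ever nest this operation an absolutely bounded number of times.

The next definition is stated in the generality needed for Section 3.

\begin{defn*}
A set $X\subseteq V(G)$ is \emph{$k$-linked} if, for every $S$ with $|S|\le k$, some component $U(S)$ of $G-S$ contains more than $2|X|/3$ vertices of $X$. A set $S$ of size at most $k$ is \emph{free} if $U(S')$ meets $S$ whenever $|S'|<|S|$.
\end{defn*}

Any two sets $U(S)$ and $U(S')$ intersect, so $U(S')\subseteq U(S)$ if and only if $U(S')$ misses $S$. Also $U(N(U(S)))=U(S)$. In an $\alpha$-expander we take $X=V(G)$, which is $(\alpha n/10)$-linked by Lemma \ref{basic}. In $G-W$ we use the $(k-|W|)$-linked set $X\setminus W$, so that the component assigned to $S$ is $U(W\cup S)$.

The following argument is familiar from proofs of the grid theorem \cite{DJGT,LS}.

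\begin{lem}\label{push}
Let $G$ have a $k$-linked set, and let $S$ be free with $|S|<k$. Then there is a set $S^*$ of size $|S|$ such that, for $U^*=U(S^*)$:
\begin{enumerate}
\item $U^*\subseteq U(S)$ and $N(U^*)=S^*$;
\item there are $|S|$ disjoint, possibly trivial, paths from $S$ to $S^*$ inside $(S\cup U(S))\setminus U^*$;
\item $S^*\cup\{v\}$ is free for every $v\in U^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Among the sets $S^*$ with $|S^*|\le|S|$ and $U(S^*)\subseteq U(S)$, choose one with $U^*$ minimal, and replace it by $N(U^*)$. Since $S$ is free, $|S^*|=|S|$. If (2) fails, then by Menger's theorem a set $T$ of fewer than $|S|$ vertices separates $S$ from $S^*$ within $(S\cup U(S))\setminus U^*$. Then $T$ separates $U^*$ from $S$ in $G$, so $U(T)$ misses $S$, a contradiction. If (3) fails, some $S'$ with $|S'|\le|S|$ has $U(S')\subseteq U^*\setminus\{v\}$, contrary to minimality.
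\end{proof}

Following Liu and Montgomery \cite{LM}, we attach large sets of small radius to the vertices we intend to connect.

\begin{defn*}
An \emph{$(M,\rho)$-bush at $v$} is a set $Y$ of $M$ vertices, with $v\notin Y$, each within distance $\rho$ of $v$ in $G[Y\cup\{v\}]$.
\end{defn*}

A bush can be \emph{trimmed} to any smaller size, without increasing $\rho$, by keeping the vertices nearest to $v$.

\begin{lem}\label{branch}
Let $G$ be an $\alpha$-expander on $n$ vertices, let $|W|,|S|\le2\log^2n$, and let $2\le M\le n^{0.9}$. If $S$ is free in $G-W$, then $U(W\cup S)$ contains disjoint $(M,\rho_z)$-bushes at the vertices $z\in S$, with
\[
\sum_{z\in S}\rho_z=O\big((|W|+|S|\log M)/\alpha\big).
\]
\end{lem}

\begin{proof}
We grow disjoint trees rooted at the vertices of $S$. They contain a set $S'$ of \emph{ports}, initially $S$, such that $S'$ is free in $G-W$ and the trees avoid $U(W\cup S')$. To \emph{split} a port, apply Lemma \ref{push} to $S'$ in $G-W$. Extend the trees along the paths it provides, moving every port to the end of its path. Then attach to the chosen port a neighbor $v\in U^*$, and declare $v$ a new port. This preserves both properties.

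Perform $J=\lceil\log M\rceil+2$ rounds, in each of which every port present at the start of the round is split once. After round $j$ there are $2^j|S|=o(n)$ ports. By Lemma \ref{basic}(1), the number $e_j$ of vertices added in round $j$ is at most $2(|W|+2^j|S|)/\alpha$.

Let $\mu_z$ be the average depth of the $2^J$ final ports in the tree of $z$. A vertex added in round $j$ lies on the root paths of at most $2^{J-j+1}$ final ports, since these all originate from one port present at the start of that round. Therefore
\[
\sum_z\mu_z\le\sum_{j=1}^J2^{1-j}e_j\le\frac{4|W|+4J|S|}{\alpha}.
\]
At least $2^{J-1}\ge M+1$ vertices of the tree of $z$ have depth at most $2\mu_z$. So we may take $\rho_z=2\mu_z$.
\end{proof}

\begin{defn*}
In an $\alpha$-expander, $Z\subseteq A$ is an \emph{exit set} of $A$ if there are disjoint bushes at the vertices of $Z$, each avoiding $A$ and of size at least $2|A|/\alpha$. No bound on their radii is required.
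\end{defn*}

Subsets of exit sets are exit sets, and $Z$ remains an exit set of every $A'$ with $Z\subseteq A'\subseteq A$.

\begin{lem}\label{exit}
Let $G$ be an $\alpha$-expander on $n$ vertices, let $1\le|A|\le\log^2n$, and let $Z$ be an exit set of $A$.
\begin{enumerate}
\item For $2\le M\le n^{0.9}$ there are disjoint $(M,\rho_z)$-bushes at the vertices $z\in Z$, avoiding $A$, with $\sum\rho_z=O((|A|+|Z|\log M)/\alpha)$.
\item If $Z'$ is a larger exit set of $A$, then $Z\cup\{z\}$ is an exit set for some $z\in Z'\setminus Z$.
\item If $Z$ is maximal, then $A$ misses $U(S)$ for some $S$ of size $|Z|$. In particular $|A|\le(1+1/\alpha)|Z|$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $W=A\setminus Z$. If $|S'|<|Z|$, then some $z\in Z$ and its bush both avoid $S'$. By Lemma \ref{basic}(1) this connected set is too large to lie outside $U(W\cup S')$. Thus $Z$ is free in $G-W$, and (1) follows from Lemma \ref{branch}.

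Apply Lemma \ref{push} to $Z$ in $G-W$. The set $U^*$ misses $A$, and $N_G(U^*)\subseteq S^*\cup W$. We claim that if $z\in W$ has a neighbor $v\in U^*$, then $Z\cup\{z\}$ is an exit set. Indeed, Lemma \ref{branch} gives disjoint bushes of size $\lceil2|A|/\alpha\rceil$ at the vertices of $S^*\cup\{v\}$, inside $U^*\setminus\{v\}$. The paths from $Z$ to $S^*$ and the edge $zv$ turn them into the required bushes.

If $Z$ is maximal, it follows that $N_G(U^*)=S^*$, which gives (3). If (2) fails, then $N_G(U^*)\subseteq S^*\cup(A\setminus Z')$. As $|S^*|<|Z'|$, this contradicts the freeness of $Z'$ in $G-(A\setminus Z')$.
\end{proof}

\subsection{Adjusting the length of a path}

Throughout this subsection $G$ is an $\alpha$-expander with between $n/2$ and $n$ vertices. The objects below play the role of the adjusters of \cite{LM}.

\begin{defn*}
A \emph{link} consists of a \emph{body} $B$ of at most $n^{0.8}$ vertices, distinct \emph{terminals} $a,b\in B$, and disjoint bushes at $a$ and $b$ which avoid $B$ and have size $\Theta(n^{0.9})$ and radius $O(\log n/\alpha)$. Its \emph{values} are the lengths of the $a$--$b$ paths in $G[B]$.
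\end{defn*}

\begin{lem}\label{ring}
Given $h\le5$ disjoint links with terminals $a_i,b_i$, there are disjoint paths from $b_i$ to $a_{i+1}$ (indices modulo $h$), of length $O(\log n/\alpha)$, whose interiors are non-empty and avoid the bodies.
\end{lem}

\begin{proof}
Trim the bushes at $b_i$ and $a_{i+1}$ to size $n^{0.9-0.01i}$. For $i=1,\dots,h$ in turn, join these two bushes by Lemma \ref{basic}(2), avoiding the bodies, the earlier paths and the later bushes. Then continue inside the two bushes to the terminals.
\end{proof}

Our first link has a long range and bounded steps. The idea of contracting bounded connected pieces attached to a BFS tree is taken from \cite{FK}.

\begin{lem}\label{coarse}
There is $K=K(\alpha)$ such that, for every $1\le m\le n^{0.7}$, $G$ has a link with body of size $O_\alpha(m\log n)$ and with values $\lambda_1,\dots,\lambda_m$ satisfying
\[
\lambda_1=O(\log n/\alpha),\qquad\lambda_i\ge i,\qquad|\lambda_{i+1}-\lambda_i|\le K.
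\]
\end{lem}

\begin{proof}
Let $\delta=c\alpha^2$ for a small absolute constant $c$. Discard a BFS tree $Y$ of size $\delta n$; at least $\alpha\delta n$ neighbors of $Y$ remain. In the remaining expander discard a BFS tree $Y'$ of size $n^{0.9}$, and choose a remaining neighbor $a$ of $Y'$. In what is left, grow a BFS tree $T$ of size $\delta^2n$ from $a$, of depth $h$ say, and discard it. The final expander $G'$ contains a set $A$ of $\Omega_\alpha(n)$ neighbors of $T$. Each of them is adjacent to a vertex of depth $h-1$ or $h$ in $T$.

We grow disjoint connected \emph{pieces} in $G'$, starting from the singletons of $A$. In each round take a maximum matching between covered and uncovered vertices, and add each newly matched vertex to the piece of its partner. By Lemma \ref{basic}(3), the matching has size $\Omega(\alpha)$ times that of the smaller side. So after $R=O_\alpha(1)$ rounds the uncovered set $E$ has size at most $\delta^2n$. Each piece has at most $2^R$ vertices. The component $U(E)$ of $G'-E$ is a union of pieces. It contains a neighbor $b$ of $Y$, because only $O(\delta^2n/\alpha)<\alpha\delta n$ vertices have been lost since $Y$ was discarded.

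Contract the pieces in $U(E)$ and run a depth-first search from the piece containing $b$. Stop when the fully explored pieces first cover $|G'|/4$ vertices. Their union has $\Omega(\alpha n)\ge2\delta^2n$ neighbors in $G'$, all in $E$ or in pieces on the stack. So the stack is a path of pieces $F_1,F_2,\dots$, with $b\in F_1$ and with at least $\delta^2n/2^R\ge m$ terms.

Fix a path from $b$ running through $F_1,\dots,F_m$ in order. Let $P_i$ follow it until it enters $F_i$, continue inside $F_i$ to $A$, step into $T$, and follow $T$ to $a$. The lengths $\lambda_i$ of these paths are as required, with $K=2^{R+2}$. The body is $\bigcup P_i$, the bush at $a$ is $Y'$, and the bush at $b$ is obtained by trimming $Y$.
\end{proof}

Our second link has a short range and exact steps. Put $\omega=\lceil\log n\rceil$ and $\rho=(\log\omega)^2$.

\begin{defn*}
For $q\ge1$, a \emph{$q$-switch} consists of an $x$--$y$ path of length $q$, its \emph{rung}, and four $(\omega^4,\rho)$-bushes, two at $x$ and two at $y$, disjoint from each other and from the rung.
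\end{defn*}

\begin{lem}\label{fine}
Let $s,\kappa,K$ be positive integers depending only on $\alpha$, and let $\emptyset\ne Q\subseteq\{1,\dots,s\}$ have greatest common divisor $g$. Suppose that $G$ contains $n/\omega^\kappa$ disjoint $q$-switches for each $q\in Q$. Then $G$ has a link with body of size $O_\alpha(\omega^2)$ whose values include $\lambda,\lambda+2g,\dots,\lambda+2gK$ for some $\lambda=O(\log n/\alpha)$.
\end{lem}

\begin{proof}
Discard a BFS tree of size $n^{0.9}$, and let $a$ be a neighbor of it in the remaining expander $G'$. This tree will be the bush at $a$. We now work in $G'$, which retains at least half of the switches for each $q$.

A \emph{unit} consists of a body $B\ni a$, a vertex $z\in B\setminus\{a\}$, an $(\omega^3,\rho)$-bush at $z$ avoiding $B$, and a non-empty set $\Lambda$ of lengths of $a$--$z$ paths in $G'[B]$. All our units will have $|B|=O_\alpha(\omega^2)$ and $\max\Lambda=O(\log n/\alpha)$. By Lemma \ref{basic}(2), the bush of such a unit can be enlarged in $G'-B$ to give a link. So assume, for a contradiction, that none of our sets $\Lambda$ contains a progression with difference $2g$ and $K+1$ terms.

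Since $f_\Lambda(2g)$ counts the maximal progressions of difference $2g$ in $\Lambda$, we have $f_\Lambda(2g)\ge|\Lambda|/K$. Also, $2g$ is a sum of $O_\alpha(1)$ numbers $\pm2q$ with $q\in Q$. By subadditivity there is $\eta=\eta(\alpha)>0$ such that each of our units satisfies
\begin{equation}\label{move}
f_\Lambda(2q)\ge2\eta|\Lambda|\quad\text{for some }q\in Q.
\end{equation}

Put $J=\lfloor\log\omega\rfloor$ and $N_j=n/\omega^{\kappa+5+2j}$. For a suitable $h=O(\log n/\alpha)$ and each $0\le j\le J$, we construct $N_j$ units with pairwise disjoint bushes such that
\begin{equation}\label{units}
|B|\le2^j(h+1+jJ^3),\qquad\Lambda\subseteq[h,h+jJ^3],\qquad|\Lambda|\ge(1+\eta)^j.
\end{equation}
Different units may otherwise overlap. For $j=J$ this gives $(1+\eta)^J\le J^4+1$, which is false for large $n$.

For $j=0$, grow a BFS tree $T$ of size $\sqrt n$ from $a$, fix $q\in Q$, and consider the given $q$-switches avoiding $T$. In each, trim one bush at $x$ to size $\omega^3$. Join $T$ to the other bush at $x$, avoiding $x$ and the trimmed bush, by Lemma \ref{basic}(2). This gives an $a$--$x$ path of length $O(\log n/\alpha)$, which we take as the body of a unit. At least $N_0$ of these paths have a common length $h$.

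Given the units for $j<J$, keep $N=N_j/s$ of them satisfying \eqref{move} with the same $q$. Let $W$ be the union of their bodies and $Z$ the union of their bushes. Then $|W|=O_\alpha(N\omega^2)$ and $|Z|=N\omega^3=o(n/\omega^\kappa)$, so we can choose $N/\omega$ disjoint $q$-switches avoiding $W\cup Z$. In each, call one bush at $x$ and one at $y$ \emph{entrances}, and trim the other two to size $\omega^3$. Let $\Phi$ be the union of $W$, the rungs and the trimmed bushes. Then $|\Phi|=O_\alpha(N\omega^2)$.

The set $Z\setminus W$ avoids $\Phi$ and has at least $N\omega^3/2$ vertices. The same is true of the union of any $N/(2\omega)$ entrances. By Lemma \ref{basic}(2), these two sets are at distance $O_\alpha(\log(n/N))=O_\alpha(J^2)$ in $G'-\Phi$. Hence in at least half of the chosen switches both entrances are within this distance of $Z\setminus W$.

Fix such a switch. A short path to its entrance at $x$ starts in the bush of some unit $(B,z,\Lambda)$. Continuing through the two bushes, we get a $z$--$x$ path of length $c=O_\alpha(J^2)$ whose interior avoids $B$, the rung and the trimmed bushes. So every number in $A=\Lambda+c$ is the length of an $a$--$x$ path meeting the rung only in $x$. In the same way a unit $(B',z',\Lambda')$ gives a set $A'=\Lambda'+c'$ of lengths of $a$--$y$ paths meeting the rung only in $y$.

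The new body is the union of $B$, $B'$, the two connecting paths and the rung. In it, $a$ is joined to $x$ by paths of all lengths in $A\cup(A'+q)$, and to $y$ by paths of all lengths in $(A+q)\cup A'$. Each such path uses only one of the two units, so intersections between them are harmless. Now
\begin{align*}
|A\cup(A'+q)|+|(A+q)\cup A'|&=|A|+|A'|+|A\setminus(A'+q)|+|(A'+q)\setminus(A+2q)|\\
&\ge|A|+|A'|+f_A(2q)\ \ge\ 2(1+\eta)^{j+1}.
\end{align*}
Thus one of $x,y$, with its trimmed bush, completes a unit satisfying \eqref{units} for $j+1$. We obtain at least $N/(2\omega)\ge N_{j+1}$ such units, and their bushes are disjoint.
\end{proof}

\subsection{Statement and proof of the main lemma}

\begin{lem}\label{main}
For every $0<\alpha\le1$ there are constants $s,\kappa,\ell_0$ such that the following holds for large $n$. Every $\alpha$-expander $G$ on $n$ vertices contains an induced $(\alpha/2)$-expander $H$ on $(1-o(1))n$ vertices, for which there are a non-empty set $Q\subseteq\{1,\dots,s\}$ with $g=\gcd Q\le1+1/\alpha$ and a number $d\in\{g,2g\}$ satisfying:
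\begin{enumerate}
\item $H$ contains $2n/\omega^\kappa$ disjoint $q$-switches for each $q\in Q$;
\item in $H$, every path with at most $g$ vertices misses $U(S)$ for some $S$ with $|S|\le3$;
\item every cycle of $H$ of length at least $\ell_0$ has length divisible by $d$;
\item if $d=g$, then $H$ has a link with body of size $O(\log n/\alpha)$ and two values that are incongruent modulo $2g$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $1+1/\alpha<\lfloor1/\alpha\rfloor+2$, we can choose $\beta\in[\alpha/2,\alpha)$ and then an integer $s$ such that $r_0=s/(1+1/\beta)$ satisfies
\[
r_0\ge6\qquad\text{and}\qquad s/(r_0-3)<\lfloor1/\alpha\rfloor+2.
\]
Put $t=\lceil2(s+1)/\beta\rceil$ and $\ell_0=3t$. Call a path or cycle \emph{long} if its length is at least $\ell_0$.

\medskip\noindent\emph{The subgraph $H$.}
For each $q\le s$ fix a maximal family of disjoint $q$-switches in $G$, of size $\nu_q$ say. For some $1\le i\le s+1$, no $\nu_q$ lies in $(n/\omega^{5i+5},n/\omega^{5i}]$. Let $Q=\{q:\nu_q>n/\omega^{5i}\}$, and let $W$ be the union of the families with $q\notin Q$. Then $|W|=O_\alpha(n/\omega^{5i+1})$. Lemma \ref{clean} gives an induced $\beta$-expander $H\subseteq G-W$ missing $O_\alpha(n/\omega^{5i+1})$ vertices. So (1) holds with $\kappa=5s+6$. By maximality of the families, every $q$-switch in $H$ with $q\le s$ has $q\in Q$. From now on exit sets refer to $H$ and $\beta$.

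\begin{itemize}
\item[$(*)$] If $z_1,z_2,z_3,z_4$ lie in this order on a path of $H$ with at most $s+1$ vertices, and form an exit set of it, then the distance from $z_2$ to $z_3$ along the path belongs to $Q$.
\end{itemize}
Indeed, Lemma \ref{exit}(1) gives bushes of size $\omega^4$ and radius $O_\alpha(\log\omega)$ at these four vertices. The bush at $z_1$, extended along the path and trimmed, is a second bush at $z_2$. Likewise $z_4$ supplies a second bush at $z_3$, and we have a switch.

By Lemma \ref{exit}(3), every path with $s$ or $s+1$ vertices has an exit set of size at least $r_0$. Paths with $s$ vertices exist, for instance by Lemma \ref{coarse}. By $(*)$, at least $r_0-3$ of the gaps between consecutive exits of such a path belong to $Q$. Hence $Q\ne\emptyset$ and $g\le s/(r_0-3)$, so $g\le1+1/\alpha$. Also by $(*)$, a path with at most $g$ vertices has no exit set of size four. Lemma \ref{exit}(3) now gives (2).

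\medskip\noindent\emph{Divisibility by $g$.}
Index the vertices of a path or a long cycle of $H$ by consecutive integers, periodically in the case of a cycle. A \emph{window} is a set of $s$ or $s+1$ consecutive indices, identified with the corresponding subpath. By $(*)$, the two middle elements of a four-element exit set of a window are congruent modulo $g$. Call their residue the \emph{phase} of this exit set.

If two such exit sets of a window share three elements, then the median of these three is a middle element of both, so their phases agree. By Lemma \ref{exit}(2), any two four-element exit sets of a window are connected by a sequence of such exchanges. Thus the phase depends only on the window.

Next, a window of size $s+1$ has an exit set of size five. Any given subwindow of size $s$ contains four of its elements, and these form an exit set of both windows. Consequently all windows have the same phase. On a long cycle $C$, shifting a window by $|C|$ leaves its vertex set unchanged and adds $|C|$ to its phase. So $g$ divides $|C|$.

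We need one more consequence.
\begin{itemize}
\item[$(**)$] Suppose that a path $P=v_1\dots v_k$ meets a cycle exactly in its two ends, and that both arcs between these ends are long. Then $g$ divides the length of $P$.
\end{itemize}
Extend $P$ by the neighbors $v_0,v_{k+1}$ of its ends on one arc. The two arcs contain disjoint bushes of size $t$ at $v_0,v_1,v_k,v_{k+1}$, avoiding the extended path. If $k+2\le s$, apply $(*)$. Otherwise $\{v_0,v_1\}$ is an exit set of the first window. It extends to an exit set of size four, so this window has phase $1$. Similarly the last window has phase $k$, and hence $k\equiv1\pmod g$.

\medskip\noindent\emph{The choice of $d$.}
If $2g$ divides the length of every long cycle of $H$, put $d=2g$, and we are done. Otherwise put $d=g$, so that (3) holds. To prove (4), let $C$ be a shortest long cycle whose length is not divisible by $2g$. Put $\Delta=\max\{\operatorname{diam}H,\omega\}=O(\log n/\alpha)$.

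Suppose first that $|C|\le2\Delta+1$. By Lemma \ref{exit}, $C$ has an exit set of size $r\ge|C|/(1+1/\beta)\ge6$, with bushes of size $|H|^{0.9}$ whose radii sum to $O(r\log n/\alpha)$. So three of these bushes have radius $O(\log n/\alpha)$. Their roots divide $C$ into arcs of lengths $p_1,p_2,p_3$. The numbers $|C|-2p_i$ sum to $|C|$, so one of them is not divisible by $2g$. The ends of that arc are the terminals of the required link, with body $C$ and values $p_i$ and $|C|-p_i$.

Suppose now that $|C|\ge2\Delta+2$. Then two antipodal vertices of $C$ are closer in $H$ than in $C$. So there is a path $P$, meeting $C$ exactly in its ends $x,y$, whose length $p$ is smaller than the lengths $p_1\le p_2$ of both $x$--$y$ arcs. By the choice of $C$, $2g$ divides $p+p_2$. If $p_1\ge\ell_0$, then $2g$ also divides $p+p_1$, and it divides $2p$ by $(**)$. It would then divide $|C|=p_1+p_2$, which is false.

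Hence $p<p_1<\ell_0$. Also $p\not\equiv p_1\pmod{2g}$, since $2g$ divides $p+p_2$ but not $p_1+p_2$. Let $B$ be the union of $P$ and the shorter arc. The other arc has length at least $\omega$, so its two halves show that $\{x,y\}$ is an exit set of $B$. Lemma \ref{exit}(1) makes $B$ the body of the required link.
\end{proof}

\subsection{Proof of Theorem 1}

\begin{proof}
Take $H,Q,g,d$ from Lemma \ref{main}, and put $a_2=\alpha/10^4$. By part (3) of that lemma, it suffices to show that every multiple of $d$ in $[a_1\log n,a_2dn]$ belongs to $L(H)$.

We find the following links in $H$, discarding each before finding the next:
\begin{itemize}
\item if $d=g$, a \emph{parity} link, from Lemma \ref{main}(4);
\item three \emph{coarse} links, from Lemma \ref{coarse}, the first two with $m=n^{0.6}$ and the third with $m=n^{0.7}$; let $K=K(\alpha)$ bound the steps of all three;
\item a \emph{fine} link with $3K$ steps of size $2g$, from Lemma \ref{fine}.
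\end{itemize}
Only $O_\alpha(n^{0.9})$ vertices are lost along the way, so enough switches survive for the last item. Join the links in a ring by Lemma \ref{ring}.

Let $B$ be the union of the bodies other than that of the third coarse link, together with the connecting paths between these bodies. Then $|B|=O_\alpha(n^{0.6}\log n)$. Let $a,b\in B$ be the two terminals joined to the third coarse link. A \emph{return path} is an $a$--$b$ path in $H$ of length at least $\ell_0$ whose interior avoids $B$. A return path and a choice of value for each link in $B$ give a cycle, whose length is divisible by $d$.

\medskip\noindent\textbf{Claim 1.} \emph{There is $\lambda=O(\log n/\alpha)$ such that, if there is a return path of length $p$, then $L(H)$ contains every multiple $\ell$ of $d$ in $[p+\lambda,p+n^{0.6}]$.}

\smallskip
Set the two coarse links and the fine link to their first values. If $d=g$, set the parity link so that the cycle length is congruent to $\ell$ modulo $2g$. If $d=2g$, this congruence is automatic. The length is now $p+O(\log n/\alpha)$, which is at most $\ell$ for a suitable $\lambda$.

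Advance the first coarse link one step at a time while the length is below $\ell-2K$. Its last value is at least $n^{0.6}$, so we do not run out of steps. If no step changes the residue modulo $2g$, we end in $[\ell-2K,\ell]$ with the correct residue.

Otherwise, stop just before the first step that changes the residue. Advance the second coarse link until the length lies in $[\ell-2K,\ell-K]$, and then take the postponed step if the residue is wrong. Only the residues $0$ and $g$ occur, so the residue is now correct.

In both cases the length lies in $[\ell-3K,\ell]$ and is congruent to $\ell$ modulo $2g$. The fine link raises it to exactly $\ell$. This proves Claim 1.

\medskip\noindent\textbf{Claim 2.} \emph{If there is a return path $P$ of length $p\in[n^{0.7},a_2dn]$, then there is one of length in $(p,p+3n^{0.55}]$.}

\smallskip
Cut $P$ into $\lceil(p+1)/g\rceil$ subpaths with at most $g$ vertices each. Let $S$ be the union of the sets given for them by Lemma \ref{main}(2). Then $|S|\le7a_2n$, and $P$ misses the component $U(S)$ of $H-S$.

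Discard $B$ from $H$ to get an $(\alpha/8)$-expander $H_1$, missing $O_\alpha(n^{0.6}\log n)$ vertices of $H$. As $|S|\le(\alpha/8)|H_1|/100$, we can discard $S\cap V(H_1)$ from $H_1$ to get an expander $H_2$ on more than $n/2$ vertices. Being connected, $H_2$ lies in $U(S)$, and so avoids $P$. By Lemmas \ref{coarse} and \ref{ring}, $H_2$ contains a cycle $C$ with $n^{0.55}\le|C|\le2n^{0.55}$.

The path $P$ has more than $n^{0.55}$ vertices in $H_1$. By Lemma \ref{basic}(3), $H_1$ contains $\Omega_\alpha(n^{0.55})$ disjoint paths from $P$ to $C$, meeting $P\cup C$ only in their ends. At least half of them have length $O_\alpha(n^{0.45})$. Cut $P$ into $O(n^{0.49})$ segments and $C$ into $O(n^{0.04})$ segments, each with at most $n^{0.51}$ vertices. There are $O(n^{0.53})$ pairs of segments, so two of the short paths join the same pair.

Replace the part of $P$ between these two paths by a detour along them and the long way around $C$. The result is a return path of length $p+|C|+O(n^{0.51})$. This proves Claim 2.

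\medskip
The values $\lambda_i$, $i\ge\ell_0$, of the third coarse link give return paths whose lengths start at $O(\log n/\alpha)$ and reach $n^{0.7}$ in steps of at most $K$. Claim 2 continues this sequence beyond $a_2dn$ in steps of at most $3n^{0.55}$. So for a suitable $a_1=O(1/\alpha)$ and every $\ell\in[a_1\log n,a_2dn]$, some return path has length $p$ with
\[
\lambda\le\ell-p\le\lambda+3n^{0.55}\le n^{0.6}.
\]
If $d$ divides $\ell$, Claim 1 gives $\ell\in L(H)$.
\end{proof}

\section{Number of cycle lengths is linear in the treewidth}

Without expansion we cannot keep connecting paths short. We therefore use only logarithmically many adjustments, each multiplying the number of available lengths by $5/4$, and make all connections at once through a small grid minor. The tool we quote is the following.

\begin{customthm}{3.1}
There is an absolute constant $c_0$ with the following property. Let $N\ge4$, let $G$ have an $N^{c_0}$-linked set, and let $Z$ be a set of $N$ vertices that is free with respect to it. Then $G$ has an $N\times N$ grid minor in which each branch set of the first row contains a vertex of $Z$.
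\end{customthm}

This is the rooted grid theorem of Marx, Seymour and Wollan \cite{MSW}, with a polynomial bound obtained as follows. By Thilikos and Wiederrecht \cite[Theorem 4.2]{TW}, who build on \cite{KTW} (see also \cite[Proposition 2.5]{GSW}), an $O(r^{20})$-linked set yields an $r$-wall whose tangle is a truncation of the tangle of the linked set. Take $r=4N^2$, and contract the wall to an $r\times r$ grid minor. As $Z$ is free, no separation of order less than $N$ has $Z$ on one side and a row of this grid on the other. This is the hypothesis of statement 2.1 of \cite{MSW}, whose conclusion is the required minor.

We also need a path with many teeth; compare \cite{LS}.

\begin{lem}\label{comb}
Let $G$ have a $k$-linked set and let $1\le t\le k$. Then there are a free set $S$ of size $t$, a path $P$, and disjoint, possibly trivial, paths $Q_z$ $(z\in S)$, all avoiding $U(S)$, such that $Q_z$ ends at $z$ and meets $P$ exactly in its first vertex.
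\end{lem}

\begin{proof}
We use induction on $t$, requiring also that some $Q_z$ starts at an end of $P$. For $t=1$ take a single vertex of $U(\emptyset)$. For the induction step apply Lemma \ref{push}, and prolong the paths $Q_z$ to $S^*$. The one starting at an end of $P$ now finishes at a vertex $z^*$ with a neighbor $v\in U^*$. Append this path and the edge $z^*v$ to $P$. Let $Q_{z^*}$ and $Q_v$ be trivial, and replace $S$ by $S^*\cup\{v\}$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
A graph with no $k$-linked set has treewidth $O(k)$ \cite{R}, and the vertex set of an $\alpha$-expander is $(\alpha n/10)$-linked. So it suffices to show that a graph $G$ with a $k$-linked set has $\Omega(k)$ cycle lengths when $k$ exceeds an absolute constant.

Apply Lemma \ref{comb} with $t=\lfloor k/2\rfloor$. For $z\in S$ let $p(z)$ be the position along $P$ of the first vertex of $Q_z$. These are distinct integers. Put $m=\lceil\log_{5/4}t\rceil$ and $N=m^{12}$.

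\medskip\noindent\emph{Sampling the teeth.}
For $\delta\in\mathbb Z^m$ let $\Lambda(\delta)$ be the set of subset sums of the coordinates of $\delta$. For $z\in S$ put
\[
D(\delta,z)=\big\{z'\in S:\ f_{\Lambda(\delta)}\big(2p(z')-2p(z)\big)<|\Lambda(\delta)|/2\big\}.
\]
Since $\sum_u|\Lambda\cap(\Lambda+u)|=|\Lambda|^2$ for every finite $\Lambda$, we have $|D(\delta,z)|\le2|\Lambda(\delta)|$.

The set $D(\delta,z)$ is determined by $z$ and by which of the equations
\[
e\cdot\delta=2p(z')-2p(z''),\qquad e\in\{-1,0,1\}^m,\quad z',z''\in S,
\]
are satisfied by $\delta$. The satisfied equations define an affine subspace of $\mathbb R^m$, and are exactly the listed equations valid on it. At most $m$ of them suffice to define this subspace. So there are at most $t(3^mt^2+1)^m=2^{O(m^2)}$ different sets $D(\delta,z)$.

Choose a uniformly random set $Z\subseteq S$ of size $N$. By Hoeffding's inequality for sampling without replacement, a fixed $D\subseteq S$ has $|Z\cap D|>(|D|/t+m^{-4.5})N$ with probability at most $e^{-2m^3}$. By the union bound we can fix $Z$ such that
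\begin{equation}\label{sample}
|Z\cap D(\delta,z)|\le\big(2|\Lambda(\delta)|/t+m^{-4.5}\big)N\qquad\text{for all $\delta$ and $z$.}
\end{equation}

\medskip\noindent\emph{The grid.}
Let $G'=G[U(S)\cup Z]$. If $T\subseteq V(G')$ and $|T|\le k-t$, then $U(S\cup T)$ lies in a component of $G'-T$. So the part of the linked set that lies in $G'$ is $(k-t)$-linked there. As $S$ is free, $U(S\cup T)$ has at least $t$ neighbors in $G$, all in $S\cup T$. If $|T|<N$, one of them must lie in $Z\setminus T$. Thus $Z$ is free in $G'$.

Theorem 3.1 gives an $N\times N$ grid minor in $G'$ with one vertex of $Z$ in each branch set of the first row. It meets $P$ and the paths $Q_z$ only in $Z$. Fix a spanning tree of each branch set, and an edge of $G$ for each grid edge, so that routes in the grid determine paths in $G$. Let $C_0$ be the cycle determined by rows 3 and 4, joined in the first and last columns.

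The set $Z$ has two linear orders, one by $p$ and one by columns. We choose sets $Z_1,\dots,Z_m\subseteq Z$ with $|Z_i|\ge N/(288i^4)$ such that, in each order, the intervals they span are disjoint and the $i$-th interval has at most $N/(10i^2)$ elements. At step $i$, at least $N-2\sum_jN/(10j^2)\ge N/2$ elements lie outside all earlier intervals of both orders. In each order, the complement of the earlier intervals can be cut into at most $12i^2$ intervals of size at most $N/(10i^2)$. Some two of these, one from each order, share at least $N/(288i^4)$ elements. Their intersection is $Z_i$.

\medskip\noindent\emph{The detours.}
Let $c\le1$ be a positive absolute constant with $2c(4/5)^i\le1/(6000i^4)$ for all $i\ge1$. Start with $\delta=0$. For $i=m,m-1,\dots,1$ we choose $\delta_i$ so that afterwards
\begin{equation}\label{grow}
|\Lambda(\delta)|\ge ct(4/5)^i.
\end{equation}
Whenever $\delta_i\ne0$, we replace an arc of $C_0$ by a detour which can be traversed in two ways, with lengths differing by $\delta_i$. Initially \eqref{grow} holds with $i=m+1$.

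Consider step $i$, and write $\Lambda=\Lambda(\delta)$. If \eqref{grow} already holds, keep $\delta_i=0$. Otherwise, by \eqref{sample}, each $D(\delta,z)$ contains at most $|Z_i|/10$ elements of $Z$. So we can greedily choose ten elements of $Z_i$ such that $f_\Lambda(2p(z')-2p(z))\ge|\Lambda|/2$ for any two of them. By the Erd\H os--Szekeres theorem, four of them, $z_1,\dots,z_4$, lie in columns $j_1<j_2<j_3<j_4$ and are monotone along $P$. Let $u_r$ be the first vertex of $Q_{z_r}$, and put $q=|p(z_3)-p(z_2)|$.

Form a cycle $C$ from the subpath $u_2Pu_3$, the paths $Q_{z_2}$ and $Q_{z_3}$, and the route from $z_2$ down to row 2, along row 2, and up to $z_3$. Three disjoint paths join $C$ to $C_0$:
\begin{itemize}
\item from $u_2$ along $P$ to $u_1$, along $Q_{z_1}$, and down column $j_1$;
\item from a vertex $w$ of $C$ in row 2, down column $j_2$;
\item from $u_3$ along $P$ to $u_4$, along $Q_{z_4}$, and down column $j_4$.
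\end{itemize}
The vertices $w,u_2,u_3$ divide $C$ into arcs $wu_2$, $wu_3$ and $u_2u_3$, of lengths $x$, $y$ and $q$ say. Together with $C$, the first two paths form a detour whose two lengths differ by $y+q-x$. The last two form one whose two lengths differ by $y-q-x$.

These two differences are $2q$ apart, and $f_\Lambda(2q)\ge|\Lambda|/2$. So one of them, which we take as $\delta_i$, satisfies $f_\Lambda(\delta_i)\ge|\Lambda|/4$. Use the corresponding detour in place of the arc of row 3 between its ends. The new set of subset sums is $\Lambda\cup(\Lambda+\delta_i)$, of size at least $5|\Lambda|/4$, and \eqref{grow} follows.

Detours for different $i$ use disjoint intervals of $P$ and disjoint intervals of columns. They are therefore disjoint, and can be traversed independently of each other. Hence $L(G)$ contains a translate of the final set $\Lambda(\delta)$, and $|L(G)|\ge4ct/5=\Omega(k)$.
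\end{proof}

\section{Concluding remarks}

Theorem 1, like the main theorem of \cite{FK}, assumes that $n$ is large in terms of $\alpha$, and we have not tried to optimize the threshold. It would be interesting to know whether the Corollary holds for all $n$ and $\alpha$ once its constants are replaced by suitable absolute ones.

The constant in Theorem 2 is very small. Complete graphs and balanced complete bipartite graphs satisfy $|L(G)|=\tw(G)-1$. Is it true that $|L(G)|\ge\tw(G)-1$ for every graph $G$?

\end{document}
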